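\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.0cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{{\mathcal K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sfe}{{\mathbb S}^{n-1}}
\renewcommand{\d}{\,\mathrm{d}}

\title{Global $p$-Brunn-Minkowski inequalities\\ for intrinsic volumes, with $0\le p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $k<n$ and $0<p<1$, the intrinsic volume $V_k$ violates the $p$-Brunn-Minkowski inequality on origin symmetric convex bodies of $\R^n$. We find the inequality that takes its place. For $k>n/2$ and arbitrary symmetric $K,L$ we prove that
$$
V_k(K+_pL)\ge \Lambda^{-1}\big(V_k(K)^{1/\gamma}+V_k(L)^{1/\gamma}\big)^{\gamma},\qquad \gamma=n-k+\frac{2k-n}{p},
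$$
where $\Lambda$ is bounded in terms of $n-k$ alone; for the surface area $\Lambda=e$. Up to a factor depending only on $n-k$, the right-hand side is the best possible bound. We also prove the inequality with no constant and a slightly smaller exponent, which is asymptotically optimal as $p\to0$, and a version for $p=0$. The proofs rely on the recently proved log-Brunn-Minkowski inequality for the volume.
\end{abstract}

\noindent\textbf{\textit{Keywords}} Convex bodies, $L_p$ Brunn-Minkowski inequality, intrinsic volumes, surface area

\noindent\textbf{\textit{2020 Mathematics Subject Classification}} 52A40, 52A39 (primary); 52A20 (secondary)

\section{Introduction}

Let $\K^n$ be the class of non-empty compact convex subsets of $\R^n$, and let $V_1,\dots,V_n$ be the intrinsic volumes, so that $V_n$ is the volume and $S=2V_{n-1}$ is the surface area. Each of them satisfies a Brunn-Minkowski inequality:
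\begin{equation}\label{BMk}
V_k(K+L)^{1/k}\ge V_k(K)^{1/k}+V_k(L)^{1/k},\qquad K,L\in\K^n
\end{equation}
(see \cite[Theorem 7.4.5]{Schneider}). This paper is about the form that \eqref{BMk} takes when the Minkowski addition is replaced by the $p$-addition, with $p<1$.

\medskip

The $p$-addition goes back to Firey \cite{Firey} for $p\ge1$, and was extended to $0\le p<1$ by B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}. We write $\K^n_s$ for the origin symmetric elements of $\K^n$, and $\K^n_{0,s}$ for those among them with interior points. The \emph{Wulff shape} of a continuous function $f\ge0$ on $\sfe$ is
$$
K[f]=\{x\in\R^n\colon (x,u)\le f(u)\ \ \forall\,u\in\sfe\}.
$$
If $K,L\in\K^n_s$ have support functions $h_K,h_L$, we set, for $p\in(0,1)$ and $t\in(0,1)$,
$$
K+_pL=K\big[(h_K^p+h_L^p)^{1/p}\big],\qquad (1-t)\cdot K+_pt\cdot L=K\big[((1-t)h_K^p+th_L^p)^{1/p}\big],
$$
and $(1-t)\cdot K+_0t\cdot L=K[h_K^{1-t}h_L^t]$. The following statement was conjectured in \cite{BLYZ}, and proved there for $n=2$. After many partial results (see \cite{Saroglou,CLM,KM,CHLL} and the survey \cite{Boroczky}), it was established in all dimensions in the preprint \cite{OpenAI}; see also \cite{LSX}.

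\begin{theorem}[Log-Brunn-Minkowski inequality, {\cite[Theorem 1.1]{OpenAI}}]\label{logBM}
For all $K,L\in\K^n_{0,s}$ and $t\in(0,1)$,
$$
V_n((1-t)\cdot K+_0t\cdot L)\ge V_n(K)^{1-t}V_n(L)^t.
$$
\end{theorem}

It follows that $V_n^{p/n}$ is superadditive on $\K^n_s$ with respect to $+_p$. Bianchini, Colesanti, Pagnini and Roncoroni \cite{BCPR} asked whether the other intrinsic volumes behave in the same way, that is, whether
\begin{equation}\label{pBM}
V_k(K+_pL)^{p/k}\ge V_k(K)^{p/k}+V_k(L)^{p/k}.
\end{equation}
For $2\le k\le n-1$, they proved this when $K$ is a ball and $L$ is $C^2$-close to a ball, and they disproved it for small $p$ by means of two $k$-dimensional cubes. Patsalos and Saroglou \cite{PS} extended the positive result to any two bodies close to a ball, and showed that \eqref{pBM} fails in $\K^n_{0,s}$ for every $p<1$. Stability versions of the local results are given in \cite{DGL}. As far as we know, the only lower bound for $V_k(K+_pL)$ available for all symmetric bodies has been the one obtained from \eqref{BMk} and the inclusion $K+L\subseteq K+_pL$.

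\medskip

Our aim is to determine how much of \eqref{pBM} holds globally. For $m\in[0,k]$ consider the inequality
\begin{equation}\label{mBM}
V_k(K+_pL)^{1/\gamma(m)}\ge V_k(K)^{1/\gamma(m)}+V_k(L)^{1/\gamma(m)},\qquad \gamma(m)=m+\frac{k-m}{p}.
\end{equation}
It becomes stronger as $m$ decreases. For $m=0$ it is \eqref{pBM}, and for $m=k$ it follows from \eqref{BMk}. One may think of $m$ as the number of dimensions in which the $p$-addition gains nothing over the Minkowski addition. We shall see that the right value of $m$ is essentially $\min\{k,n-k\}$.

For $k\le n/2$ this means that \eqref{BMk} is already the answer (Remark \ref{small k}). We therefore assume throughout that
$$
\frac n2<k\le n-1,\qquad j=n-k .
$$
Denoting by $\kappa_j$ the volume of the unit ball of $\R^j$, we put
\begin{equation}\label{Lambda}
\Lambda=e^j\,\Gamma,\qquad \Gamma=\begin{cases}1&\text{if }j=1,\\ \min\{j!\,\kappa_j,\ (n/j)^j\}&\text{if }j\ge2.\end{cases}
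\end{equation}
Since $2^j/j!\le\kappa_j\le2^j$, we have
\begin{equation}\label{size}
j\le\log\Lambda\le j\,\min\{\log(2ej),\ \log(en/j)\}.
\end{equation}
In particular $\Lambda$ is bounded in terms of $j$ alone. Our first result is \eqref{mBM} with $m=j$, up to this constant.

\begin{theorem}\label{main}
Let $p\in(0,1)$ and $\gamma=\gamma(j)=n-k+\frac{2k-n}{p}$. For all $K,L\in\K^n_s$,
\begin{equation}\label{main ineq}
V_k(K+_pL)\ge\Lambda^{-1}\big(V_k(K)^{1/\gamma}+V_k(L)^{1/\gamma}\big)^\gamma .
\end{equation}
\end{theorem}

For the surface area, the exponent is $\gamma=1+(n-2)/p$ and the constant is $1/e$, for every $n$ and $p$. The constant can be removed if $m$ is slightly increased. Let $m_*=m_*(n,k,p)$ be the least $m\in[0,k]$ such that \eqref{mBM} holds for all $K,L\in\K^n_s$.

\begin{theorem}\label{exact}
For every $p\in(0,1)$,
$$
m_*\le j+\frac{24\log\Lambda}{\log(2/p)} .
$$
\end{theorem}

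Both theorems are matched by examples.

\begin{theorem}\label{sharp}
Let $p\in(0,1)$ and $\gamma=\gamma(j)$. For all $\alpha,\beta>0$,
$$
\inf\big\{V_k(K+_pL)\colon K,L\in\K^n_s,\ V_k(K)=\alpha,\ V_k(L)=\beta\big\}\le\binom{j}{\lfloor j/2\rfloor}\big(\alpha^{1/\gamma}+\beta^{1/\gamma}\big)^\gamma .
$$
Moreover, $m_*\ge j-(j-1)\,p/(1-p)$.
\end{theorem}

Thus the infimum above is determined, for all $n,p,\alpha,\beta$, up to a factor which depends only on $n-k$. Furthermore,
$$
\lim_{p\to0}m_*(n,k,p)=n-k,
$$
uniformly in $n$ when $n-k$ is fixed. The coefficient $2k-n$ of $1/p$ in $\gamma$ is the dimension of the intersection of the two cubes used in \cite{BCPR}. In this sense, those cubes are the only obstruction to \eqref{pBM}.

By the inequality between power means, \eqref{mBM} gives
$$
V_k((1-t)\cdot K+_pt\cdot L)^{p/k}\ge2^{-(1-p)m_*/k}\big((1-t)V_k(K)^{p/k}+tV_k(L)^{p/k}\big).
$$
In view of Theorem \ref{exact} and \eqref{size}, the factor in front tends to $1$ as $k/n\to1$, uniformly in $p$. For the surface area it is $1-O(1/n)$, whereas \eqref{BMk} only yields $2^{p-1}$.

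For the surface area we can also identify the asymptotically best constant in the multiplicative form of \eqref{main ineq}.

\begin{theorem}\label{surface}
Let $n\ge3$ and $0<p\le2/5$. For all $K,L\in\K^n_s$,
$$
S(K+_pL)\ge\exp\big(-4^{1-1/p}\big)\;2^{1+(n-2)/p}\,\sqrt{S(K)S(L)} .
$$
\end{theorem}

By Theorem \ref{sharp}, the exponential factor cannot be replaced by any number greater than $1$.

For $p=0$, a lower bound has to involve the distance between the two bodies. Here too, the loss is governed by the codimension.

\begin{theorem}\label{zero}
Let $R\ge1$, and let $K,L\in\K^n_{0,s}$ satisfy $R^{-1}K\subseteq L\subseteq RK$. For every $t\in(0,1)$,
$$
V_k((1-t)\cdot K+_0t\cdot L)\ge\Lambda^{-1}R^{-2jt(1-t)}\,V_k(K)^{1-t}V_k(L)^t .
$$
The exponent of $R$ is optimal.
\end{theorem}

We do not know whether \eqref{main ineq} holds with $\Lambda=1$, that is, whether $m_*\le n-k$ for every $p$. For the surface area such an inequality would be sharp.

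\medskip

The results of \cite{BCPR,PS} come from the second variation of $V_k$. Our argument is different, and needs no regularity. Let $M$ be the $p$-combination of $K$ and $L$. We attach to $M$ an auxiliary body $Z$, in such a way that the volume of $K+Z$ controls $V_k(K)/V_k(M)$, while adding $Z$ to $M$ has a small first order effect on the volume. Then we apply Theorem \ref{logBM} to $K+c_0Z$ and $L+c_1Z$. The $p$-mean of $h_K$ and $h_L$ dominates their geometric mean, and also a fixed multiple of each of them. This allows us to choose $c_0,c_1>0$ so that the geometric mean of the two new support functions exceeds that $p$-mean by at most $h_Z$. The admissible values of $c_0$ and $c_1$ produce the exponent $\gamma$.

\medskip

\noindent{\bf Organization of the paper.} Section \ref{prel} lists the known results that we use. The body $Z$ is constructed in Section \ref{aux}, and in Section \ref{means} we derive an inequality for general means of support functions. Theorems \ref{main}, \ref{exact}, \ref{surface} and \ref{zero} are proved in Section \ref{proofs}. Section \ref{examples} contains the examples.

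\section{Preliminaries}\label{prel}

\subsection{Notations}

Our reference for convex bodies is \cite{Schneider}. We denote by $B_n$ the unit ball, by $K|F$ the orthogonal projection of $K$ onto a subspace $F$, and by $S_M$ the surface area measure of $M$. The $r$-th elementary symmetric function of a vector, or of the eigenvalues of a symmetric matrix, is denoted by $e_r$. For $p,t\in(0,1)$ we put
$$
q=\frac{1-p}{p},\qquad H(t)=-t\log t-(1-t)\log(1-t).
$$
With this notation, $\gamma(m)=k/p-mq$.

\subsection{Wulff shapes}

Let $f,g$ be positive, even and continuous on $\sfe$. Then $M=K[f]$ belongs to $\K^n_{0,s}$, and by Aleksandrov's lemma \cite[Section 7.5]{Schneider}
\begin{equation}\label{Aleks}
h_M=f\qquad S_M\text{-almost everywhere}.
\end{equation}
Directly from the definition,
\begin{equation}\label{superadd}
K[\alpha f+\beta g]\supseteq\alpha K[f]+\beta K[g],\qquad\alpha,\beta\ge0.
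\end{equation}
If $K,L\in\K^n_s$, the bodies $(K+\varepsilon B_n)+_p(L+\varepsilon B_n)$ decrease to $K+_pL$ as $\varepsilon\downarrow0$. As $V_k$ is continuous, it suffices to prove our inequalities in $\K^n_{0,s}$. For the same reason, the examples of Section \ref{examples} can be approximated within $\K^n_{0,s}$.

\subsection{The log-Minkowski inequality}

For $M\in\K^n_{0,s}$ let $\d w_M=h_M\d S_M/V_n(M)$; this measure has total mass $n$. By \cite[Lemma 3.2]{BLYZ}, Theorem \ref{logBM} is equivalent to
\begin{equation}\label{logM}
\log\frac{V_n(C)}{V_n(M)}\le\int_{\sfe}\log\frac{h_C}{h_M}\d w_M,\qquad C,M\in\K^n_{0,s}.
\end{equation}
We use Theorem \ref{logBM} only in this form.

\subsection{Mixed volumes}

We have $\kappa_jV_k(K)=\binom njV(K[k],B_n[j])$, and by the expansion of the volume into mixed volumes
\begin{equation}\label{Steiner}
V_n(K+Z)\ge\binom njV(K[k],Z[j]),\qquad V_n(K+rB_n)\ge r^j\kappa_jV_k(K).
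\end{equation}
The reverse Khovanskii-Teissier inequality of Lehmann and Xiao \cite[Theorem 5.9]{LX} states that, for $K,M,C\in\K^n$,
\begin{equation}\label{rKT}
V_n(M)\,V(K[k],C[j])\le\binom njV(K[k],M[j])\,V(M[k],C[j]).
\end{equation}
We also need the following fact: if $D$ is a symmetric matrix with $0<D\le I$, then
\begin{equation}\label{expand}
V_k(D^{-1}K)\ge V_k(K).
\end{equation}
Indeed, let $K_s$ be obtained from $K$ by multiplying one coordinate by $s\in\R$. This is a shadow system, so $s\mapsto V_k(K_s)$ is convex \cite[Section 10.4]{Schneider}. This function is even, hence non-decreasing for $s\ge0$. It remains to treat the eigendirections of $D$ one at a time.

\subsection{The logarithmic Sobolev inequality on two points}

Let $a,b>0$, $t\in(0,1)$ and $\mu=(1-t)a+tb$. Then
\begin{equation}\label{LSI}
(1-t)\,a\log\frac a\mu+t\,b\log\frac b\mu\le H(t)\,(\sqrt a-\sqrt b)^2 .
\end{equation}
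In fact, by \cite[Theorem A.2]{DSC} this holds with $H(t)$ replaced by
$$
t(1-t)\frac{\log(1-t)-\log t}{1-2t}=t(1-t)\int_0^\infty\Big(\frac1{t+z}+\frac1{1-t+z}\Big)\frac{\d z}{1+2z}
$$
(to be read as $1/2$ when $t=1/2$). If $1+2z$ is replaced by $1+z$, the last expression increases and becomes $H(t)$.

\section{Intrinsic volumes and Minkowski sums}\label{aux}

The goal of this section is the following comparison between $V_k$ and the volume.

\begin{proposition}\label{comparison}
For every $M\in\K^n_{0,s}$ there exists $Z\in\K^n_{0,s}$ such that
\begin{equation}\label{Z1}
\int_{\sfe}h_Z\d S_M=j\,V_n(M)
\end{equation}
and
\begin{equation}\label{Z2}
\frac{V_k(K)}{V_k(M)}\le\Gamma\,\frac{V_n(K+Z)}{V_n(M)}\qquad\text{for all }K\in\K^n.
\end{equation}
\end{proposition}

To obtain a constant which does not depend on $n$ we need two lemmas. We fix $M$ and put
$$
\nu=\frac{S_M}{V_n(M)},\qquad W=\frac1{j!}\int_{(\sfe)^j}|u_1\wedge\dots\wedge u_j|\d\nu(u_1)\cdots\d\nu(u_j).
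$$
The first lemma adapts the covariogram proof of Zhang's projection inequality \cite{GZ}.

\begin{lemma}\label{projections}
We have $V_k(M)/V_n(M)\ge W/(j!\,\kappa_j^2)$.
\end{lemma}

\begin{proof}
Let $P$ be the zonoid with support function $h_P(y)=\frac12\int|(y,u)|\d\nu(u)$, that is, the projection body of $M$ divided by $V_n(M)$. Then $V_j(P)=W$ \cite[Section 5.3]{Schneider}. The covariogram $g(y)=V_n(M\cap(M+y))$ is log-concave, and the right derivative of $s\mapsto g(sy)$ at $0$ is $-V_n(M)h_P(y)$ (see \cite{GZ}). Therefore
$$
g(y)\le V_n(M)\,e^{-h_P(y)},\qquad y\in\R^n.
$$
Let $F$ be a $j$-dimensional subspace. By the Cauchy-Schwarz inequality and Fubini's theorem,
$$
\frac{V_n(M)^2}{V_k(M|F^\perp)}\le\int_{F^\perp}V_j(M\cap(x+F))^2\d x=\int_Fg(y)\d y\le V_n(M)\int_Fe^{-h_P(y)}\d y .
$$
The last integral equals $j!$ times the volume of the polar of $P|F$ in $F$. By the Blaschke-Santal\'o inequality it is at most $j!\,\kappa_j^2/V_j(P|F)$. Hence
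$$
\frac{V_k(M|F^\perp)}{V_n(M)}\ge\frac{V_j(P|F)}{j!\,\kappa_j^2}.
$$
We conclude by averaging over $F$, since Kubota's formulas for $V_k$ and $V_j$ carry the same constant $\binom nj\kappa_n/(\kappa_j\kappa_k)$.
\end{proof}

In the second lemma we choose an extremal ellipsoid, in the spirit of Petty \cite{Petty} and Lewis \cite{Lewis}. The passage from determinants to their squares follows Ball \cite{Ball}.

\begin{lemma}\label{ellipsoid}
There is a symmetric matrix $T$, with eigenvalues $0<t_1\le\dots\le t_j=t_{j+1}=\dots=t_n$, such that
$$
\int_{\sfe}|Tu|\d\nu(u)=j\qquad\text{and}\qquad t_1\cdots t_j\,W\ge1 .
$$
\end{lemma}

\begin{proof}
The measure $\nu$ is not concentrated on a hyperplane, so $\ell(T)=\int|Tu|\d\nu$ is a norm on $n\times n$ matrices. Let $\pi(T)$ be the product of the $j$ smallest singular values of $T$. For invertible $T$, $1/\pi(T)$ is the operator norm of $\wedge^jT^{-1}$.

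Choose $T$ maximizing $\pi$ on the compact set $\{\ell=j\}$. Then $T$ is invertible, and replacing it by $(T^*T)^{1/2}$ we may assume that it is positive definite, with eigenvalues $t_1\le\dots\le t_n$. If $t_n>t_j$, lowering $t_{j+1},\dots,t_n$ to $t_j$ would preserve $\pi$ and strictly decrease $\ell$, against maximality. Thus $t_j=t_n$.

Consider the matrix
$$
\Sigma=\int_{\sfe}\frac{Tu\otimes Tu}{|Tu|}\d\nu(u),
$$
which is positive definite and has trace $j$. For $\theta\in\sfe$ and small $|s|$, let $T_s=(I+s\,\theta\otimes\theta)T$. Then $\ell(T_s)=j+s(\Sigma\theta,\theta)+O(s^2)$, and by maximality and homogeneity
$$
\pi(T_s)\le\pi(T)\,(\ell(T_s)/j)^j=\pi(T)\big(1+s(\Sigma\theta,\theta)+O(s^2)\big).
$$
For $s<0$ the norm of $\wedge^j(I+s\,\theta\otimes\theta)^{-1}$ is $1/(1+s)$, so that $\pi(T_s)\ge(1+s)\pi(T)$. Hence $(\Sigma\theta,\theta)\le1$ for every $\theta$, that is, $\Sigma\le I$. If $\theta$ is an eigenvector of $T$ with eigenvalue less than $t_n$, then $\pi(T_s)=(1+s)\pi(T)$ also for small $s>0$. In this case $(\Sigma\theta,\theta)=1$, and so $\Sigma\theta=\theta$.

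Let $r<j$ be the number of eigenvalues of $T$ which are less than $t_n$. By what we have shown, $\Sigma$ and $T$ are simultaneously diagonalizable, and the corresponding eigenvalues of $\Sigma$ satisfy
$$
\xi_1=\dots=\xi_r=1,\qquad \xi_{r+1},\dots,\xi_n\in[0,1],\qquad\xi_{r+1}+\dots+\xi_n=j-r.
$$
Under these constraints $e_{j-r}(\xi_{r+1},\dots,\xi_n)\ge1$. Indeed, $e_{j-r}$ is concave when two variables are moved keeping their sum fixed, so its minimum is attained at a vector with entries $0$ and $1$. Consequently
$$
e_j(T^{-1}\Sigma T^{-1})\ge(t_1\cdots t_r)^{-2}\,t_n^{-2(j-r)}\,e_{j-r}(\xi_{r+1},\dots,\xi_n)\ge\pi(T)^{-2}.
$$
Finally, $\pi(T)|u_1\wedge\dots\wedge u_j|\le|Tu_1\wedge\dots\wedge Tu_j|\le|Tu_1|\cdots|Tu_j|$. With the Cauchy-Binet formula, this gives
$$
W\ge\frac{\pi(T)}{j!}\int_{(\sfe)^j}|u_1\wedge\dots\wedge u_j|^2\prod_{i=1}^j\frac{\d\nu(u_i)}{|Tu_i|}=\pi(T)\,e_j(T^{-1}\Sigma T^{-1})\ge\frac1{\pi(T)}.\qedhere
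$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{comparison}]
We give one body $Z$ for each of the three values in \eqref{Lambda}. In each case \eqref{Z1} is immediate.

If $j=1$, let $Z=rB_n$ with $r=V_n(M)/S(M)$. Then $V_n(K+Z)\ge rS(K)$, which is \eqref{Z2} with constant $1$.

Next let $Z=(j/n)M$. By \eqref{rKT} with $C=B_n$, and by \eqref{Steiner},
$$
\frac{V_k(K)}{V_k(M)}\le\binom nj\frac{V(K[k],M[j])}{V_n(M)}\le\Big(\frac nj\Big)^j\,\frac{V_n(K+Z)}{V_n(M)}.
$$

Lastly, let $Z=TB_n$, with $T$ as in Lemma \ref{ellipsoid}, and let $D=T/t_n$. Note that $t_n^j\det D=t_1\cdots t_j$. By \eqref{Steiner}, \eqref{expand} and the two lemmas,
$$
V_n(K+Z)=\det D\;V_n(D^{-1}K+t_nB_n)\ge t_1\cdots t_j\,\kappa_jV_k(K)\ge\frac{\kappa_jV_k(K)}{W}\ge\frac{V_n(M)}{j!\,\kappa_j}\,\frac{V_k(K)}{V_k(M)}.\qedhere
$$
\end{proof}

\section{Means of support functions}\label{means}

Throughout this section $K,L\in\K^n_{0,s}$ and $s\in(0,1)$.

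\begin{proposition}\label{key}
Let $f$ be positive, even and continuous on $\sfe$, and let $c_0,c_1>0$. Assume that
\begin{equation}\label{hyp}
(h_K+c_0x)^{1-s}(h_L+c_1x)^s\le f+x\qquad\text{on $\sfe$, for every }x\ge0.
\end{equation}
Then
$$
V_k(K[f])\ge\Lambda^{-1}\big(c_0^{1-s}c_1^s\big)^j\,V_k(K)^{1-s}V_k(L)^s .
$$
\end{proposition}

\begin{proof}
Let $M=K[f]$, and let $Z$ be given by Proposition \ref{comparison}. Applying \eqref{Z2} to $K/c_0$ and to $L/c_1$, we get
$$
c_0^j\,\frac{V_k(K)}{V_k(M)}\le\Gamma\,\frac{V_n(K+c_0Z)}{V_n(M)},\qquad c_1^j\,\frac{V_k(L)}{V_k(M)}\le\Gamma\,\frac{V_n(L+c_1Z)}{V_n(M)}.
$$
On the other hand, using in turn \eqref{logM}, \eqref{hyp}, \eqref{Aleks} and \eqref{Z1},
\begin{align*}
\log\frac{V_n(K+c_0Z)^{1-s}\,V_n(L+c_1Z)^s}{V_n(M)}&\le\int_{\sfe}\log\frac{f+h_Z}{h_M}\d w_M\\
&=\int_{\sfe}\log\Big(1+\frac{h_Z}{h_M}\Big)\d w_M\le\int_{\sfe}\frac{h_Z}{h_M}\d w_M=j .
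\end{align*}
The conclusion follows, as $\Lambda=e^j\Gamma$.
\end{proof}

To verify \eqref{hyp} we use the linear functions
$$
\ell_\rho(a,b)=(1-s)\rho^{-s}a+s\rho^{1-s}b,\qquad\rho>0 .
$$
For $a,b\ge0$ we have $a^{1-s}b^s\le\ell_\rho(a,b)$, with equality when $a=\rho b$. If $\rho\in[\rho_-,\rho_+]$, $c_0=\rho_-^s$ and $c_1=\rho_+^{s-1}$, then $\ell_\rho(c_0,c_1)\le1$, and so
\begin{equation}\label{linear}
(a+c_0x)^{1-s}(b+c_1x)^s\le\ell_\rho(a,b)+x,\qquad x\ge0 .
\end{equation}

\begin{proposition}\label{concave}
Let $F$ be continuous, concave and positively $1$-homogeneous on $[0,\infty)^2$. Assume that, for some $\delta_0,\delta_1\in(0,1]$,
$$
F(a,b)\ge a^{1-s}b^s,\qquad F(1,0)\ge(1-s)\delta_0,\qquad F(0,1)\ge s\delta_1 .
$$
Then
$$
V_k(K[F(h_K,h_L)])\ge\Lambda^{-1}\big(\delta_0^{1-s}\delta_1^s\big)^j\,V_k(K)^{1-s}V_k(L)^s .
$$
\end{proposition}

\begin{proof}
Let $\rho_-=\delta_1^{1/(1-s)}\le1\le\rho_+=\delta_0^{-1/s}$. Given $a,b>0$, let $\rho$ be the point of $[\rho_-,\rho_+]$ closest to $a/b$. We claim that $\ell_\rho(a,b)\le F(a,b)$.

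This is clear if $\rho=a/b$. If $a/b<\rho_-$, then $\rho=\rho_-$, and
$$
\ell_\rho(0,1)=s\delta_1\le F(0,1),\qquad\ell_\rho(\rho,1)=\rho^{1-s}\le F(\rho,1).
$$
By concavity, the same inequality holds at $(a/b,1)$. If $a/b>\rho_+$ we argue in the same way with the points $(1,0)$ and $(1,1/\rho_+)$.

By the claim and \eqref{linear}, condition \eqref{hyp} holds for $f=F(h_K,h_L)$, with $c_0=\rho_-^s$ and $c_1=\rho_+^{s-1}$. For these values $c_0^{1-s}c_1^s=\delta_0^{1-s}\delta_1^s$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{exact}, \ref{surface} and \ref{zero}}\label{proofs}

In this section $K,L\in\K^n_{0,s}$. For $p,t\in(0,1)$ we write
$$
f_t(a,b)=\big((1-t)a^p+tb^p\big)^{1/p},\qquad M_t=K[f_t(h_K,h_L)],
$$
and we measure the failure of the multiplicative form of \eqref{pBM} by
$$
\Delta(t)=\log\frac{V_k(K)^{1-t}V_k(L)^t}{V_k(M_t)} .
$$

\begin{lemma}\label{scaling}
Let $m\in[0,k]$ and $c\ge0$. If $\Delta(t)\le c+mqH(t)$ for all $K,L$ and $t$, then for all $K,L$
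$$
V_k(K+_pL)\ge e^{-c}\big(V_k(K)^{1/\gamma(m)}+V_k(L)^{1/\gamma(m)}\big)^{\gamma(m)} .
$$
\end{lemma}

\begin{proof}
The body $K+_pL$ is the $p$-combination, with parameter $t$, of $(1-t)^{-1/p}K$ and $t^{-1/p}L$. As $\gamma(m)=k/p-mq$, the assumption gives
$$
V_k(K+_pL)\ge e^{-c}\,e^{\gamma(m)H(t)}\,V_k(K)^{1-t}V_k(L)^t .
$$
Now choose $t$ so that $t/(1-t)=(V_k(L)/V_k(K))^{1/\gamma(m)}$.
\end{proof}

\subsection{The inequalities with a constant}

\begin{proof}[Proof of Theorem \ref{main}]
The function $f_t$ satisfies the assumptions of Proposition \ref{concave} with $s=t$, $\delta_0=(1-t)^q$ and $\delta_1=t^q$. Therefore
\begin{equation}\label{Delta1}
\Delta(t)\le\log\Lambda+jqH(t),
\end{equation}
and Lemma \ref{scaling} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
We use \eqref{linear} with $s=t$, $\rho_\pm=R^{\pm1}$ and $\rho=h_K/h_L$. It shows that \eqref{hyp} holds for $f=h_K^{1-t}h_L^t$, with $c_0=R^{-t}$ and $c_1=R^{t-1}$. The inequality follows from Proposition \ref{key}. Its optimality is proved in Section \ref{examples}.
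\end{proof}

\subsection{Removal of the constant}

The idea is to split off a large linear part from $f_t$ and to treat it by \eqref{BMk}. In this way the constant $\Lambda$ is paid only on the remainder. We use \eqref{BMk} in the form
\begin{equation}\label{BMmult}
V_k\Big(\sum_i\lambda_iK_i\Big)\ge\prod_iV_k(K_i)^{\lambda_i},\qquad\lambda_i\ge0,\quad\sum_i\lambda_i=1 .
\end{equation}
Put $J=\log\Lambda$, and recall that $J\ge j$.

\begin{lemma}\label{split1}
Let $t\in(0,1/2]$ and $\lambda=\min\{1,2t/p\}$. Then $\Delta(t)\le2J\lambda+jqH(t)$.
\end{lemma}

\begin{proof}
If $\lambda=1$ this follows from \eqref{Delta1}. Otherwise let $s=p/2$, so that $\lambda s=t$. By Bernoulli's inequality, and since $(x^s-1)/s$ is non-decreasing in $s$, we have for $x\ge0$
$$
f_t(1,x)\ge1+\frac tp(x^p-1)\ge1+\frac ts(x^s-1)=1-\lambda+\lambda x^s .
$$
Hence the concave function $F(a,b)=\big(f_t(a,b)-(1-\lambda)a\big)/\lambda$ satisfies $F(a,b)\ge a^{1-s}b^s$. Moreover
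$$
F(1,0)\ge\frac{\lambda-t/p}{\lambda}=\frac12,\qquad F(0,1)=\frac{t^{1/p}}{\lambda}=s\,t^q .
$$
Thus Proposition \ref{concave} applies to $N=K[F(h_K,h_L)]$, with $\delta_0=1/2$ and $\delta_1=t^q$. By \eqref{superadd}, $M_t\supseteq(1-\lambda)K+\lambda N$, and \eqref{BMmult} yields
$$
\Delta(t)\le\lambda\big(J+j\log2+jsq\log(1/t)\big)\le2J\lambda+jq\,t\log(1/t).\qedhere
$$
\end{proof}

\begin{lemma}\label{split2}
Let $t\in(0,1/2]$ be such that $2qH(t)\le t$. Then $\Delta(t)\le8JqH(t)$.
\end{lemma}

\begin{proof}
Let $a,b>0$ and $\mu=(1-t)a+tb$, and let $E$ be the left-hand side of \eqref{LSI}. By Jensen's inequality,
$$
\Big(\frac{f_t(a,b)}{\mu}\Big)^p=\frac{(1-t)a}{\mu}\Big(\frac a\mu\Big)^{p-1}+\frac{tb}{\mu}\Big(\frac b\mu\Big)^{p-1}\ge e^{-(1-p)E/\mu}.
$$
Hence $f_t(a,b)\ge\mu e^{-qE/\mu}\ge\mu-qE$. Put $\tau=qH(t)$. By \eqref{LSI},
$$
f_t(a,b)\ge\mu-\tau(\sqrt a-\sqrt b)^2=(1-t-2\tau)\,a+(t-2\tau)\,b+4\tau\Big(\frac{\sqrt a+\sqrt b}{2}\Big)^2 .
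$$
The three coefficients are non-negative and add up to $1$. By \eqref{superadd},
$$
M_t\supseteq(1-t-2\tau)K+(t-2\tau)L+4\tau N,\qquad N=\tfrac12\cdot K+_{1/2}\tfrac12\cdot L .
$$
Inequality \eqref{Delta1}, with both parameters equal to $1/2$, gives $V_k(N)\ge e^{-J}2^{-j}\sqrt{V_k(K)V_k(L)}$. By \eqref{BMmult} we conclude that $\Delta(t)\le4\tau(J+j\log2)\le8J\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $m=j+24J/\log(2/p)$. If $m\ge k$ there is nothing to prove. Otherwise, by Lemma \ref{scaling}, it is enough to show that $\Delta(t)\le mqH(t)$. Exchanging $K$ and $L$ if necessary, we may assume that $t\le1/2$. Let $\lambda=\min\{1,2t/p\}$.

Suppose first that $p\le1/2$. Then
$$
H(t)\ge\frac{p\lambda}2\log\frac2p .
$$
For $t\le p/2$ this follows from $H(t)\ge t\log(1/t)$, and for $t>p/2$ from $H(t)\ge H(p/2)$. As $q\ge1/(2p)$, we get $\lambda\le4qH(t)/\log(2/p)$, and Lemma \ref{split1} gives the claim.

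Suppose now that $p>1/2$, so that $m\ge j+16J$. If $t\le2qH(t)$, then $\lambda\le4t\le8qH(t)$, and we apply Lemma \ref{split1}. If $t>2qH(t)$, we apply Lemma \ref{split2}.
\end{proof}

\begin{remark}
The second construction in the proof of Proposition \ref{comparison} uses no property of the ball. Therefore, for any convex body $C$ with interior points, Theorems \ref{main} and \ref{exact} and the inequality of Theorem \ref{zero} hold for the mixed volume $K\mapsto V(K[k],C[j])$, with $\Lambda=(en/j)^j$.
\end{remark}

\subsection{The surface area}

Let $p\le2/5$, and put
$$
A=2^{1/p},\qquad\delta=\frac4{A^2},\qquad c=\frac A2\,e^\delta,\qquad\varphi(x)=\frac12\log\max\{x(A+x),\,(1+x)^2\}\quad(x>0).
$$
Note that $c\ge2^{3/2}>e$. The function $y\mapsto\varphi(e^y)$ is convex; let $0<\sigma_-(x)\le\sigma_+(x)<1$ be its one-sided derivatives at $y=\log x$.

\begin{lemma}\label{pointwise}
Let $x>0$.
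\begin{itemize}
\item[$i)$] If $a,b>0$ and $a^p+b^p=2$, then $(a+x)(b+x)\le e^{2\varphi(x)}$.
\item[$ii)$] If $\sigma\in[\sigma_-(x),\sigma_+(x)]$, then $\varphi(x)\le\sigma\log(cx/\sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
$i)$ Let $r=1/p\ge2$. For $z\in[0,1]$,
$$
1-z^r=1-z+z(1-z^{r-1})\le(1-z)\big(1+(r-1)z\big)\le(1-z)(1+z)^{r-1}.
$$
Taking $z=e^{-2\theta}$, we see that $(2\cosh\theta)^r-2\cosh(r\theta)$ has non-negative derivative for $\theta\ge0$. By homogeneity, it follows that
$$
(\alpha+\beta)^r\ge\alpha^r+\beta^r+(2^r-2)(\alpha\beta)^{r/2},\qquad\alpha,\beta>0.
$$
We apply this to $\alpha=a^p$ and $\beta=b^p$. As $ab\le1$, we obtain $a+b\le A-(A-2)ab$, whence
$$
(a+x)(b+x)\le(1-ab)\,x(A+x)+ab\,(1+x)^2\le e^{2\varphi(x)} .
$$

$ii)$ The right-hand side is concave in $\sigma$, so it is enough to consider $\sigma=\sigma_\pm(x)$. There are two possibilities. If $\varphi(x)=\log(1+x)$ and $\sigma=x/(1+x)$, then
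$$
\sigma\log\frac{cx}\sigma-\varphi(x)=\frac{x\log c-\log(1+x)}{1+x}\ge0 .
$$
Otherwise $2\varphi(x)=\log(x(A+x))$ and $2\sigma=1+\eta$, where $\eta=x/(A+x)\in(0,1)$. In this case
\begin{align*}
2\sigma\log\frac{cx}\sigma-2\varphi(x)&=(1+\eta)\delta+\eta\log(A^2\eta)+(1-\eta)\log(1-\eta)-(1+\eta)\log(1+\eta)\\
&\ge\delta+\eta\log\frac{A^2\eta}{4e}\ \ge\ \delta-\frac4{A^2}=0 .
\end{align*}
Here we used $(1-\eta)\log(1-\eta)\ge-\eta$ and $(1+\eta)\log(1+\eta)\le\eta\log4$, and then minimized over $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Let $M=M_{1/2}$ and $\varepsilon>0$. We apply \eqref{logM} to $K+\varepsilon B_n$ and $L+\varepsilon B_n$, whose volumes are at least $\varepsilon S(K)$ and $\varepsilon S(L)$. By \eqref{Aleks}, the ratios $a=h_K/h_M$ and $b=h_L/h_M$ satisfy $a^p+b^p=2$ almost everywhere with respect to $w_M$. Hence Lemma \ref{pointwise} $i)$ gives
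\begin{equation}\label{eps}
\log\frac{\sqrt{S(K)S(L)}}{V_n(M)}\le\int_{\sfe}\varphi\Big(\frac\varepsilon{h_M}\Big)\d w_M-\log\varepsilon .
\end{equation}
The right-hand side is convex in $\log\varepsilon$. It tends to $+\infty$ both as $\varepsilon\to0$ and as $\varepsilon\to\infty$, because $\varphi(x)\ge\log(1+x)$ and $w_M$ has mass $n>1$. Let $\varepsilon$ be a minimum point. Then
$$
\int_{\sfe}\sigma_-(\varepsilon/h_M)\d w_M\le1\le\int_{\sfe}\sigma_+(\varepsilon/h_M)\d w_M ,
$$
so there is a convex combination $\sigma$ of the two integrands for which $\sigma\d w_M$ is a probability measure. By Lemma \ref{pointwise} $ii)$ and Jensen's inequality,
$$
\int_{\sfe}\varphi\Big(\frac\varepsilon{h_M}\Big)\d w_M\le\int_{\sfe}\log\Big(\frac{c\,\varepsilon}{\sigma h_M}\Big)\,\sigma\d w_M\le\log\int_{\sfe}\frac{c\,\varepsilon}{h_M}\d w_M=\log\frac{c\,\varepsilon S(M)}{V_n(M)} .
$$
Together with \eqref{eps}, this shows that $\sqrt{S(K)S(L)}\le c\,S(M)$. As $K+_pL=AM$, we conclude that
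$$
S(K+_pL)=A^{n-1}S(M)\ge2e^{-\delta}A^{n-2}\sqrt{S(K)S(L)}.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{sharp}: examples}\label{examples}

Our examples are the cubes of \cite{BCPR}, with the directions that they have in common made much longer than the others, as in \cite{PS}. Let $d=2k-n\ge1$, so that $n=2j+d$ and $k=j+d$. For $a,b,v\ge0$, consider the box
$$
Q(a,b,v)=[-a/2,a/2]^j\times[-b/2,b/2]^j\times[-v/2,v/2]^d .
$$
The $k$-th intrinsic volume of a box is the $k$-th elementary symmetric function of its side lengths. Thus, as $\varepsilon\to0$,
\begin{equation}\label{box}
V_k(Q(\varepsilon a,\varepsilon b,1))=\varepsilon^j\sum_{i=0}^j\binom ji^2a^ib^{j-i}+O(\varepsilon^{j+1}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $t\in(0,1)$ and
$$
K=Q\big(\varepsilon(1-t),\,0,\,(1-t)^{1/p}\big),\qquad L=Q\big(0,\,\varepsilon t,\,t^{1/p}\big).
$$
These are $k$-dimensional boxes, and $\gamma=j+d/p$. Hence $V_k(K)=\varepsilon^j(1-t)^\gamma$ and $V_k(L)=\varepsilon^jt^\gamma$, so that
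$$
\big(V_k(K)^{1/\gamma}+V_k(L)^{1/\gamma}\big)^\gamma=\varepsilon^j .
$$
Keeping only the coordinate directions in the definition of the Wulff shape, we find that $K+_pL\subseteq Q(\varepsilon(1-t),\varepsilon t,1)$. By \eqref{box},
\begin{equation}\label{upper}
\limsup_{\varepsilon\to0}\frac{V_k(K+_pL)}{\varepsilon^j}\le\sum_{i=0}^j\binom ji^2(1-t)^it^{j-i}\le\binom j{\lfloor j/2\rfloor}.
\end{equation}
A choice of $t$ and a common dilation of $K$ and $L$ give $V_k(K)=\alpha$ and $V_k(L)=\beta$. This proves the first statement.

Now assume that \eqref{mBM} holds for all symmetric bodies, and take $t=1/2$. Then $V_k(K+_pL)\ge2^{\gamma(m)-\gamma}\varepsilon^j$, and the first inequality in \eqref{upper} gives
$$
2^{\gamma(m)-\gamma}\le2^{-j}\binom{2j}j\le2^{j-1}.
$$
Since $\gamma(m)-\gamma=(j-m)q$, we obtain $m\ge j-(j-1)/q$.
\end{proof}

The optimality of the exponent in Theorem \ref{zero} is seen in the same way. The boxes
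$$
K=Q(\varepsilon R^t,\varepsilon R^{-t},1),\qquad L=Q(\varepsilon R^{t-1},\varepsilon R^{1-t},1)
$$
satisfy $R^{-1}K\subseteq L\subseteq RK$ and $V_k(K)^{1-t}V_k(L)^t\ge\varepsilon^jR^{2jt(1-t)}$. On the other hand, $(1-t)\cdot K+_0t\cdot L$ is contained in $Q(\varepsilon,\varepsilon,1)$, whose $k$-th intrinsic volume is $\binom{2j}j\varepsilon^j+O(\varepsilon^{j+1})$.

\begin{remark}\label{small k}
If $k\le n/2$, let $K$ and $L$ be $k$-dimensional cubes with sides $1-t$ and $t$, lying in orthogonal subspaces. Then $K+_pL=K+L$ for every $p\in(0,1)$, and
$$
V_k(K+_pL)\le\binom k{\lfloor k/2\rfloor}\big(V_k(K)^{1/k}+V_k(L)^{1/k}\big)^k .
$$
So, in this range, \eqref{mBM} with $m=k$ is optimal in the sense of Theorem \ref{sharp}.
\end{remark}

\end{document}
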